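\documentclass[12pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1.25in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thm_main}{Main Theorem}
\newtheorem*{thm_1}{Theorem 1}
\newtheorem*{cor_1}{Corollary 1}
\newtheorem*{cor_2}{Corollary 2}
\newtheorem*{cor_3}{Corollary 3}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Csm}{\mathcal{C}}
\newcommand{\Ctop}{\mathcal{C}^{\mathrm{top}}}

\begin{document}
\title[Satellite operators with independent iterates]{Satellite operators with independent iterates in topological concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be the Mazur pattern. For many knots $K$ the iterated satellites $Q^i(K)$ are known to be distinct in smooth concordance, while the evidence in the topological category has suggested that $Q$ acts as the identity. We show that the knots $Q^i(K)$, $i\geq 0$, are linearly independent in the topological concordance group for every knot $K$ of infinite algebraic order. They are pairwise distinct, and span a subgroup of infinite rank, as soon as $K$ is obstructed from being slice by algebraic concordance or by higher-order invariants of the type introduced by Cochran, Orr and Teichner. If $K$ is a trefoil, the knots built from $K$ by repeated use of $Q$ and connected sum satisfy no relations in concordance beyond the formal ones. As a consequence, the topological concordance group has a free monoid of self-embeddings of infinite rank with a linearly independent orbit. The same results hold for every unknotted winding number one pattern whose abelian $\rho$--invariant is nonzero.
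\end{abstract}

\maketitle

\section{Introduction}

A \textit{pattern} is an oriented knot $P$ in a solid torus. Tying the solid torus into a knot $K\subset S^3$ produces the \textit{satellite} $P(K)$. This construction induces functions, called \textit{satellite operators}, on the smooth concordance group $\Csm$ and on the topological concordance group $\Ctop$. The latter is the quotient of $\Csm$ in which concordances need only be locally flat. We call $P$ \textit{unknotted} if $P(U)$ is the unknot $U$.

Cochran, Harvey and Leidy proposed that satellite operators give knot concordance the structure of a fractal \cite{CHL11}. Self-embeddings are supplied by the following result.

\begin{thm_1}[Proposition 2.1 and Theorem 5.1 of \cite{CDR14}]
An unknotted pattern of winding number one induces an injective function $\Ctop\to\Ctop$.
\end{thm_1}

Theorem 1 has content only if these functions differ from the identity, and a fractal structure calls for their iterates to differ from each other. The basic test case is the \textit{Mazur pattern} $Q$, pictured in \cite[Figure 2]{Ray15}. In the smooth category a good deal is known. Cochran, Franklin, Hedden and Horn showed that $Q$ does not act as the identity on $\Csm$ \cite{CFHH13}. Ray showed that the knots $Q^i(K)$ are distinct in $\Csm$ when $K$ is nontrivial and has maximal Thurston--Bennequin number $2g(K)-1$ \cite{Ray15}. Levine computed $\tau(Q(K))$ for all $K$ and deduced that $Q$ is not surjective on $\Csm$ \cite{Lev16}. For particular topologically slice knots $K$, Feller, Park and Ray \cite{FPR19} and Chen \cite{Che20} found linearly independent families of iterates.

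These arguments say nothing about $\Ctop$, and there the evidence has pointed the other way. The zero--surgeries on $K$ and $Q(K)$ are homology cobordant \cite{CFHH13}. Manchester showed that $K$ and $Q(K)$ agree modulo $(1)$--solvable knots, and that neither Casson--Gordon invariants nor metabelian $\rho$--invariants can separate them; he proposed $Q$ as a candidate for an operator which is the identity topologically but not smoothly \cite{Man22}. In a similar spirit, Davis proved that winding number one operators are bijective modulo each term of the solvable filtration \cite{Dav20}.

We show that $Q$ is very far from acting as the identity on $\Ctop$. The statement uses three notions. First, a winding number one pattern $P$ has a real invariant $\rho(P)$, the von Neumann $\rho$--invariant associated with the $\Z^2$--cover of its exterior (Section \ref{patternrho}). It is nonzero for $Q$. Second, we call a knot \textit{$\rho$--slice} if its zero--surgery bounds a 4--manifold which shares with slice disk exteriors the two properties behind the obstructions of \cite{COT03,COT04,CT07}: the solvable $\rho$--invariants vanish, and half of each higher-order Alexander module survives (Definition \ref{rhoslice}). Topologically slice knots are $\rho$--slice, and $\rho$--slice knots are algebraically slice. Third, given $P$ and $K$, we assign a knot $K[\tau]$ to each finite rooted tree $\tau$. If $\tau$ is a single vertex then $K[\tau]=K$. If deleting the root leaves the rooted trees $\tau_1,\dots,\tau_r$, with $r\geq 1$, then
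$$K[\tau]=P\big(K[\tau_1]\,\#\cdots\#\,K[\tau_r]\big).$$
Paths rooted at one end give the iterates $P^i(K)$.

\begin{thm_main}
Let $P$ be an unknotted winding number one pattern with $\rho(P)\neq 0$, such as the Mazur pattern, and let $K$ be a knot.
\begin{enumerate}
\item If $K$ is not $\rho$--slice, the knots $P^i(K)$, $i\geq 0$, are pairwise distinct in $\Ctop$. Moreover, there is a $d\geq 1$ such that the knots $P^{di}(K)$, $i\geq 1$, are linearly independent in $\Ctop$.
\item If $K$ has infinite order in the algebraic concordance group, the knots $P^i(K)$, $i\geq 0$, are linearly independent in $\Ctop$.
\item If $K$ has infinite algebraic order and irreducible Alexander polynomial, the knots $K[\tau]$, where $\tau$ runs over all isomorphism classes of finite rooted trees, are linearly independent in $\Ctop$.
\end{enumerate}
\end{thm_main}

The same conclusions follow in $\Csm$. They improve on the smooth results above in that no positivity is asked of $K$. Part (2) applies to every knot with nonzero signature, part (3) to both trefoils, and part (1) to the figure eight knot and to many algebraically slice knots. Some hypothesis on $K$ is needed, since all iterates of a topologically slice knot are topologically slice. We do not know whether (1) holds for every knot which is not topologically slice.

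The idea of the proof is as follows. A representation which kills the longitude of the companion cannot see an unknotted winding number one pattern, and every metabelian representation kills the longitude. We show that duality forces the longitudes of the companions to survive in a central extension of a solvable quotient of the group of \textit{any} concordance exterior. In the simplest case the resulting group is an extension of $\Z$ by a two-step nilpotent group. Duality also restricts the linear relations among these central elements. Killing one of them at a time and comparing $\rho$--invariants then shows that satellites can cancel only in pairs. The $L^2$ methods we use are those of Cochran, Orr and Teichner \cite{COT03,COT04}, and the use of the Cheeger--Gromov bound in part (1) follows Cochran and Teichner \cite{CT07}.

\subsection{Applications of the main theorem}

Let $P$ be as in the main theorem and let $T$ be a trefoil. The Cantor set is self-similar under a free monoid of embeddings. Part (3) gives an analogue for knot concordance.

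\begin{cor_1}
For $k\geq 0$ let $P_k(J)=P(J\,\#\,kT)$. The $P_k$ are injective functions on $\Ctop$ which freely generate a monoid under composition. The images of $T$ under the elements of this monoid are linearly independent.
\end{cor_1}

Hedden conjectured that the only homomorphisms of $\Csm$ induced by patterns are zero, the identity and reversal; see \cite{HP21}. A strong way to fail to be a homomorphism is to be \textit{rank-expanding} in the sense of \cite{DHMS24}, that is, to send some cyclic subgroup to a set of infinite rank.

\begin{cor_2}
The knots $P(kT)$, $k\geq 1$, are linearly independent in $\Ctop$. Hence $P$ is rank-expanding, and is not a homomorphism, on both $\Csm$ and $\Ctop$.
\end{cor_2}

Finally, part (1) gives a complete answer for the twist knots, which include the first known examples of algebraically slice knots that are not slice.

\begin{cor_3}
Let $K$ be a twist knot other than the unknot and the stevedore knot, both of which are slice. Then the knots $P^i(K)$ are pairwise distinct in $\Ctop$ and span a subgroup of infinite rank.
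\end{cor_3}

\section{Background}\label{background}

Manifolds other than covering spaces are compact and oriented, and 4--manifolds are topological. We write $E_K$ for the exterior of a knot $K$, $M_K$ for its zero--surgery, and $-K$ for its concordance inverse, so that $E_{-K}=-E_K$.

\subsection{Satellite operators}\label{satelliteoperators}
Let $P$ be an unknotted winding number one pattern and $E_P$ its exterior in the solid torus. Then $E_{P(K)}=E_P\cup E_K$. The \textit{inner} boundary torus of $E_P$ is the one glued to $E_K$; it carries the meridian and longitude of $K$. The \textit{outer} one carries those of $P(K)$. The two meridians are homologous in $E_P$, as are the two longitudes, and they form a basis of $H_1(E_P)\cong\Z^2$. Hence there is a map $E_P\to T^2$ which restricts to the meridian--longitude parametrization on both tori.

\begin{lemma}\label{abelian}
If a homomorphism $\pi_1(E_P)\to\Gamma$ sends the inner longitude to a central element, then it factors through $H_1(E_P)$.
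\end{lemma}
\begin{proof}
The quotient of $\pi_1(E_P)$ by the normal closure of the inner longitude is the group of $P(U)$, which is $\Z$. So the image is a central extension of a cyclic group, and is therefore abelian.
\end{proof}

\subsection{Von Neumann $\rho$--invariants}
A closed 3--manifold $Y$ and a homomorphism $\phi\colon\pi_1(Y)\to\Gamma$ determine a real number $\rho(Y,\phi)$. We use the following properties; see \cite[Section 5]{COT03} and \cite{LS03,CT07}.
\begin{enumerate}
\item[(R1)] If $Y=\partial Z$ and $\phi$ extends over $Z$, then $\rho(Y,\phi)=\sigma^{(2)}_\Gamma(Z)-\sigma(Z)$. For disconnected $Y$ the left side means the sum over the components.
\item[(R2)] $\rho(Y,\phi)$ depends only on the kernel of $\phi$, and $\rho(-Y,\phi)=-\rho(Y,\phi)$.
\item[(R3)] For the abelianization $\pi_1(M_K)\to\Z$, the invariant is the average $\rho_0(K)$ of the Levine--Tristram signatures. It vanishes if $K$ is algebraically slice \cite{COT04}.
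\item[(R4)] There is a constant $C_Y$ with $|\rho(Y,\phi)|\leq C_Y$ for all $\phi$ \cite{CG85}.
\end{enumerate}

The next lemma is a version of the additivity argument in \cite[Section 3]{COT04}.

\begin{lemma}\label{theta}
Let $Y_1,Y_2,Y_3$ be 3--manifolds with a common boundary $\Sigma$, a union of tori. Let $\phi\colon Y_1\cup_\Sigma Y_2\cup_\Sigma Y_3\to B\Gamma$ be a map under which the group of each torus has infinite image. Suppose that $H_1(\Sigma;\Q)\to H_1(Y_i;\Q)$ has the same kernel for $i=1$ and $i=2$. Then
$$\rho(Y_1\cup -Y_3,\phi)=\rho(Y_1\cup -Y_2,\phi)+\rho(Y_2\cup -Y_3,\phi).$$
\end{lemma}
\begin{proof}
Glue $(Y_1\cup-Y_2)\times[0,1]$ to $(Y_2\cup-Y_3)\times[0,1]$ along $Y_2\times\{1\}$. The result $Z$ is a cobordism between the closed manifolds in the statement, and is homotopy equivalent to $Y_1\cup Y_2\cup Y_3$. The $L^2$--Betti numbers of $\Sigma$ over $\Gamma$ vanish. So by Mayer--Vietoris the second $L^2$--homology of $Z$ is carried by the $Y_i$, up to dimension zero, and hence by $\partial Z$. Thus $\sigma^{(2)}_\Gamma(Z)=0$. In Wall's non-additivity formula \cite{Wal69} two of the three Lagrangians coincide, so $\sigma(Z)=0$. Now apply (R1).
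\end{proof}

\subsection{The $\rho$--invariant of a pattern}\label{patternrho}
Let $\widehat E_P=E_P\cup-(T^2\times[0,1])$, glued by the meridian--longitude parametrizations. The map $E_P\to T^2$ extends over $\widehat E_P$ by projection.

\begin{definition}
$\rho(P)$ is the $\rho$--invariant of $\widehat E_P$ for the induced homomorphism to $\Z^2$.
\end{definition}

Closely related invariants of two-component links are studied in \cite{CF08,FP14}.

\begin{proposition}\label{mazur}
The Mazur pattern has $\rho(Q)\neq 0$.
\end{proposition}
\begin{proof}
One crossing change at the clasp turns $Q$ into the core of the solid torus. The crossing circle can be chosen to have linking number zero with both the pattern and the axis of the solid torus. So $E_Q$ is obtained from $T^2\times[0,1]$ by $\pm1$--surgery on a null-homotopic curve, preserving meridians and longitudes. Let $f\in\Z[s^{\pm1},t^{\pm1}]$ be the equivariant self-linking number of this framed curve in the universal cover. It is symmetric, satisfies $f(1,1)=\pm1$, and presents the first homology of the $\Z^2$--cover of $E_Q$. Therefore $f=\pm\Delta$, where $\Delta$ is the symmetrized Alexander polynomial of the link formed by $Q$ and the axis. This is the two-bridge link $b(14,5)$, or $7^2_1$ in Rolfsen's table. Up to inverting a variable,
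$$\Delta(s,t)=s+s^{-1}+t+t^{-1}-st-s^{-1}t^{-1}-1.$$

The trace of the surgery is a cobordism over $\Z^2$ from $T^3$ to $\widehat E_Q$. Its intersection form over $\Q(s,t)$ is $(f)$, and its ordinary signature is $f(1,1)$. The $\rho$--invariant of $T^3$ vanishes by (R2), since a reflection preserves the kernel. By (R1),
$$\pm\rho(Q)=\int_{S^1\times S^1}\big(\operatorname{sign}\Delta(s,t)-1\big),$$
where the torus has total measure one. The integrand is nowhere positive, and it equals $-2$ near $(-1,-1)$ since $\Delta(-1,-1)=-7$.
\end{proof}

\subsection{Milnor forms and $\rho$--slice knots}\label{milnor}
A group is \textit{PTFA} if it has a finite normal series with torsion-free abelian quotients. Its rational group ring then has a skew field of fractions \cite[Section 2]{COT03}. The \textit{rational derived series} of a group $G$ is given by $G^{(0)}_r=G$ and $G_r^{(m+1)}=\ker\big(G_r^{(m)}\to H_1(G_r^{(m)};\Q)\big)$. Each $G/G_r^{(m)}$ is PTFA, and a homomorphism from $G$ to a PTFA group with a series of length $m$ kills $G_r^{(m)}$.

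Let $Y$ be a connected manifold with $H_1(Y)=\Z$, and let $\widetilde Y$ be its infinite cyclic cover, with deck transformation $t$. By a \textit{coefficient system} on $Y$ we mean a factorization
$$\pi_1(Y)\xrightarrow{\ \phi\ }\Gamma\longrightarrow\Z$$
of the abelianization, with $\Gamma$ PTFA. Let $\Gamma_0$ be the kernel of $\Gamma\to\Z$, and $\K$ the skew field of fractions of $\Q\Gamma_0$. Then $\K$ is a local system on $\widetilde Y$.

Homology circles and zero--surgeries on knots are acyclic over the skew field of fractions of $\Q\Gamma$ \cite[Section 2]{COT03}. For any $Y$ which is acyclic in this sense, $H_*(\widetilde Y;\K)$ is finite dimensional, and $\widetilde Y$ satisfies Poincar\'e--Lefschetz duality over $\K$ as though it were a compact manifold of one dimension less. This is Milnor's duality theorem \cite{Mil68}. Its proof applies over $\K$: the two Novikov completions of the chain complex of $\widetilde Y$ are acyclic, so locally finite homology agrees with ordinary homology shifted by one degree. We use two consequences.
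\begin{enumerate}
\item[(M1)] Let $[F]\in H_2(\widetilde M_K;\Q)$ be the class of a lift of a capped-off Seifert surface. It is fixed by $t$. The \textit{Milnor form} $b(x,y)=\langle x\cup y,[F]\rangle\in\K$ is a nonsingular skew-Hermitian form on $H^1(\widetilde M_K;\K)$. Here coefficients are multiplied by $(\alpha,\beta)\mapsto\bar\alpha\beta$.
\item[(M2)] Let $V$ be a 4--manifold which is acyclic in the above sense, and whose boundary is a union of zero--surgeries on knots, with each meridian representing $1\in H_1(V)=\Z$. Then the image $\Lambda$ of $H^1(\widetilde V;\K)$ in $H^1(\partial\widetilde V;\K)$ is \textit{Lagrangian} for the sum of the Milnor forms, that is, $\Lambda=\Lambda^\perp$.
\end{enumerate}
Acyclicity also gives $\sigma^{(2)}_\Gamma(V)=0$ \cite[Section 5]{COT03}. When $\Gamma=\Z$ we have $\K=\Q$, and a knot is algebraically slice exactly when its rational Milnor form has a $t$--invariant Lagrangian.

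\begin{definition}\label{rhoslice}
A knot $K$ is \textit{$\rho$--slice} if $M_K$ bounds a connected 4--manifold $X$, with $H_1(M_K)\to H_1(X)$ an isomorphism, such that for every coefficient system $\phi$ on $X$,
\begin{enumerate}
\item[(i)] $\rho(M_K,\phi)=0$, and
\item[(ii)] the image of $H^1(\widetilde X;\K)$ in $H^1(\widetilde M_K;\K)$ is Lagrangian.
\end{enumerate}
\end{definition}

The exterior of a locally flat slice disk has both properties. Taking $\Gamma=\Z$ in (ii) shows that a $\rho$--slice knot is algebraically slice.

\section{Proof of the main theorem}\label{proof}

Fix $P$ as in the main theorem and a knot $K$, and let $\pi=\pi_1(E_K)$. A linear relation among the knots $K[\tau]$ is given by two finite forests of rooted trees $\mathcal F^+$ and $\mathcal F^-$, not both empty, such that
$$\Big(\mathop{\#}_{\tau\in\mathcal F^+}K[\tau]\Big)\ \#\ -\Big(\mathop{\#}_{\tau\in\mathcal F^-}K[\tau]\Big)$$
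is topologically slice. For the rest of this section we suppose that such a relation is given. Let $M$ be the zero--surgery on this knot. Then $M=\partial W$ for a 4--manifold $W$ such that the inclusion of a meridian is an integral homology equivalence. This is all that we use about $W$.

Number the leaves of the two forests $1,\dots,n$, where a leaf is a vertex with no children. Each vertex $v$ has a sign $\varepsilon_v=\pm1$, according to its forest, and a set $S_v\subseteq\{1,\dots,n\}$ of leaves descending from it; for a leaf, $S_j=\{j\}$. The manifold $M$ contains a copy $E_j$ of $\varepsilon_jE_K$ for each leaf $j$, and a copy of $\varepsilon_vE_P$ for each vertex $v$ which is not a leaf. We call the latter vertices \textit{interior}. Let $\lambda_j$ be the longitude of $E_j$.

We begin by computing $\rho$--invariants of $M$ for which the $\lambda_j$ are central. Let $C=F_1\times S^1$, where $F_1$ is a once-punctured torus. Form $\widehat E_K=E_K\cup-C$ by matching $\partial F_1$ with the longitude $\lambda$ and $S^1$ with the meridian. Let $\mathcal H$ be the integral Heisenberg group. It is a quotient of $\pi_1(F_1)$ in which $\partial F_1$ becomes a generator $z$ of the center. If $J\subseteq[\pi,\pi]$ is a normal subgroup of $\pi$ and $\lambda$ is central in $\pi/J$, put
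$$r(J)=\rho\Big(\widehat E_K,\ \pi_1(\widehat E_K)\to\big((\pi/J)\times\mathcal H\big)/\langle\lambda z^{-1}\rangle\Big).$$
By (R4), there is a constant $c_K$, depending only on $K$, with $|r(J)|\leq c_K$ for all $J$.

\begin{lemma}\label{additivity}
Let $\phi\colon\pi_1(M)\to\Gamma$ be a coefficient system such that each $\phi(\lambda_j)$ is central. Let $J_j\subseteq\pi$ be the kernel of $\phi$ on $\pi_1(E_j)$. Then
$$\rho(M,\phi)=\sum_{j=1}^n\varepsilon_j\,r(J_j)+\rho(P)\sum_v\varepsilon_v,$$
where the second sum is over the interior vertices with $\prod_{j\in S_v}\phi(\lambda_j)\neq1$.
\end{lemma}
\begin{proof}
The longitude of a connected sum is a product of longitudes of its summands. By Lemma \ref{abelian} and induction from the leaves, $\phi$ is abelian on the copy of $E_P$ at each interior vertex $v$, and sends both of its longitudes to $\prod_{j\in S_v}\phi(\lambda_j)$. So we may assume that the classifying map on this copy factors through $E_P\to T^2$. By Lemma \ref{theta}, replacing the copy by $T^2\times[0,1]$ subtracts $\varepsilon_v\,\rho(\widehat E_P,\psi)$ from the $\rho$--invariant, where $\psi$ is the composition $\pi_1(\widehat E_P)\to\Z^2\to\Gamma$.

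If the longitude survives, then $\Z^2\to\Gamma$ is injective, because $\Gamma$ is torsion-free and $\Gamma\to\Z$ sends the meridian to $1$ and the longitude to $0$. In this case $\rho(\widehat E_P,\psi)=\rho(P)$. Otherwise $\psi$ has the same kernel as the map to $\Z$, and then $\rho(\widehat E_P,\psi)=0$. To see this, make the same replacement in $M_{P(U)}$ with coefficients in $\Z$; the manifold is $S^1\times S^2$ both before and after.

After all these replacements, $M$ has become the union of the $E_j$ with $F_0\times S^1$, where $F_0$ is a sphere with $n$ holes bounded by the $\lambda_j$. Embed $\Gamma$ in
$$(\Gamma\times\mathcal H^n)/\langle\phi(\lambda_1)z_1^{-1},\dots,\phi(\lambda_n)z_n^{-1}\rangle.$$
Now replace each $E_j$ by a copy of $C$, mapping $\pi_1(F_1)$ to the $j$th copy of $\mathcal H$. By Lemma \ref{theta} and (R2), this subtracts $\varepsilon_j\,r(J_j)$. What is left is the product of a closed surface with $S^1$. The surface maps to $0$ and the circle to $1$ in $\Z$, so the kernel of the coefficient map lies in the surface group. Reflection of the circle preserves this kernel, so the remaining $\rho$--invariant is zero.
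\end{proof}

Next we describe the constraints coming from duality. For each $j$, attach $S^1\times D^2\times[0,1]$ to $W$ along a bicollar of $\partial E_j$ in $M$, so that $\partial D^2$ goes to $\lambda_j$. Call the result $V$. Then
$$\pi_1(V)=\pi_1(W)/\langle\!\langle\lambda_1,\dots,\lambda_n\rangle\!\rangle,\qquad\partial V=M_0\sqcup M_1\sqcup\dots\sqcup M_n.$$
For $j\geq1$, $M_j$ is the zero--surgery on $\varepsilon_jK$. The manifold $M_0$ is the zero--surgery on the knot obtained by putting an unknot at each leaf, so $M_0=S^1\times S^2$. We have $H_1(V)=\Z$, and $H_2(V)$ is generated by capped-off Seifert surfaces in $\partial V$, so $\sigma(V)=0$.

Consider a coefficient system on $V$. The manifold $W$, the attached pieces and the attaching tori are all acyclic over the skew field of fractions of $\Q\Gamma$, and hence so is $V$. Let $H_j=H^1(\widetilde M_j;\K)$, with Milnor form $b_j$. Since $H_0=0$, (M2) gives a Lagrangian
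$$\Lambda\subseteq H_1\oplus\dots\oplus H_n.$$
We write $x_j$ for the $j$th component of a vector $x$, and $b_j(x,y)$ for $b_j(x_j,y_j)$. Let $\Lambda_j$ be the projection of $\Lambda$ to $H_j$. Since $\Lambda=\Lambda^\perp$, the orthogonal complement of $\Lambda_j$ in $H_j$ is
\begin{equation}\label{perp}
\Lambda_j^\perp=\Lambda\cap H_j\subseteq\Lambda_j.
\end{equation}

\begin{lemma}\label{splitoff}
If $K$ is not $\rho$--slice, there is a coefficient system on $V$ for which $b_1$ does not vanish identically on $\Lambda$.
\end{lemma}
\begin{proof}
Suppose there is none. Then for every coefficient system, (\ref{perp}) shows that $\Lambda\cap H_1$ is a Lagrangian of $H_1$. Since $\Omega_3(B\Z)=0$, each $M_j$ bounds a 4--manifold $Z_j$ whose fundamental group is infinite cyclic and generated by the meridian. Let $X$ be the union of $V$ and the $Z_j$ with $j\neq1$, so that $\partial X=M_1$ and $H_1(X)=\Z$.

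Let $\phi$ be a coefficient system on $X$, and restrict it to $V$. A class in $\Lambda\cap H_1$ extends to a class on $\widetilde V$ which vanishes on the other boundary components. By Mayer--Vietoris it extends over $\widetilde X$. On the other hand, the image of $H^1(\widetilde X;\K)$ in $H_1$ is contained in $\Lambda_1=\Lambda\cap H_1$. Thus $X$ satisfies (ii) of Definition \ref{rhoslice}. In particular $K$ is algebraically slice.

By (R1) applied to $V$, we have $\sum_{j\geq 0}\rho(M_j,\phi)=0$. For $j\neq1$ the restriction of $\phi$ to $M_j$ factors through $\pi_1(Z_j)=\Z$, so $\rho(M_j,\phi)=0$ by (R2) and (R3). Hence (i) holds too. So $\varepsilon_1K$ is $\rho$--slice, and therefore so is $K$.
\end{proof}

We now construct the central extensions. Let $G=\pi_1(W)$ and $G_0=[G,G]=\pi_1(\widetilde W)$. Fix $m\geq2$, let $N\subseteq G_0$ be the preimage of $\pi_1(V)_r^{(m)}$, and put
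$$B=G_0/N,\qquad A=\big(N/[G_0,N]\big)\otimes\Q.$$
Conjugation by a meridian makes $A$ a $\Q[t^{\pm1}]$--module. Each $\lambda_j$ lies in $N$ and commutes with a meridian, so it defines a $t$--invariant vector of $A$, which we also call $\lambda_j$. For $c\in\Q^n$ write $\lambda_c=\sum c_j\lambda_j$ and $b_c=\sum c_jb_j$. For a set $S$ of leaves write $\lambda_S=\sum_{j\in S}\lambda_j$. Let $N_k\subseteq\pi_1(E_k)$ be the preimage of $N$, and let $A_k\subseteq A$ be the subspace spanned by the image of $N_k$. Note that $\lambda_k\in A_k$.

Say that $m$ is \textit{large enough} for a coefficient system on $V$ if the system factors through $G/N$ and every class in $H^1(\widetilde V;\K)$ is pulled back from $H^1(B;\K)$. A 1--cocycle is a homomorphism from $\pi_1(\widetilde V)$ to the PTFA group $\K\rtimes\Gamma_0$, so such an $m$ always exists. For $\Gamma=\Z$, the value $m=2$ is large enough.

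\begin{lemma}\label{longitudes}
Fix a coefficient system on $V$ for which $m$ is large enough, and let $c\in\Q^n$.
\begin{enumerate}
\item[(a)] If $\lambda_c=0$, then $b_c(x,y)=0$ for all $x,y\in\Lambda$.
\item[(b)] If $\lambda_c\in A_k$, then $b_c(x,y)=0$ for all $x,y\in\Lambda$ with $x_k=0$.
\end{enumerate}
When $\Gamma=\Z$ and $m=2$, the converse of \textup{(a)} holds.
\end{lemma}
\begin{proof}
We use the natural exact sequence \cite{Sta65}
$$H_2(G_0;\Q)\longrightarrow H_2(B;\Q)\xrightarrow{\ \delta\ }A\longrightarrow H_1(G_0;\Q).$$
Since $H_2(W;\Q)=0$, the element $t-1$ acts surjectively on the finitely generated $\Q[t^{\pm1}]$--module $H_2(\widetilde W;\Q)$. This module is therefore annihilated by a polynomial $p$ with $p(1)=1$. It maps onto $H_2(G_0;\Q)$, so $p(t)$ annihilates $\ker\delta$.

Let $f_j\in H_2(B;\Q)$ be the image of the class of the capped-off Seifert surface in $\widetilde M_j$, and let $f_c=\sum c_jf_j$. These classes are fixed by $t$. By Hopf's formula, $\delta f_j=\lambda_j$, with the appropriate sign convention for $\delta$. If $x,y\in\Lambda$ come from $\hat x,\hat y\in H^1(B;\K)$, then
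$$b_c(x,y)=\langle\hat x\cup\hat y,f_c\rangle.$$

If $\lambda_c=0$ then $f_c\in\ker\delta$, so $f_c=p(t)f_c=0$. This proves (a).

For (b), let $\pi_0$ be the commutator subgroup of $\pi_1(E_k)$, and let $B_k=\pi_0/N_k\subseteq B$. Choose $u\in(N_k/[\pi_0,N_k])\otimes\Q$ mapping to $\lambda_c$. The Alexander polynomial, normalized so that $\Delta_K(1)=1$, annihilates $H_1(\pi_0;\Q)$. By the exact sequence for $N_k\subseteq\pi_0$, the vector $\Delta_K(t)u$ comes from a class in $H_2(B_k;\Q)$. The image $\xi\in H_2(B;\Q)$ of this class satisfies $\delta\xi=\Delta_K(t)\lambda_c=\lambda_c$. Hence $f_c=p(t)f_c=p(t)\xi$, so $f_c$ comes from $H_2(B_k;\Q)$. Now $\pi_1(\widetilde M_k)$ maps onto $B_k$, so $H^1(B_k;\K)\to H_k$ is injective. Thus $x_k=0$ implies that $\hat x$ vanishes on $B_k$, and then $\langle\hat x\cup\hat y,f_c\rangle=0$.

Finally, if $m=2$ then $B$ is abelian, so $H_2(B;\Q)$ is the second exterior power of $B\otimes\Q$ and is detected by cup products of rational classes. Hence if $b_c$ vanishes on $\Lambda$ for $\Gamma=\Z$, then $f_c=0$ and $\lambda_c=\delta f_c=0$.
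\end{proof}

Let $\ell\subseteq A$ be either zero or a line spanned by a $t$--invariant vector. The kernel of $N\to A/\ell$ is normal in $G$, and we let $\Gamma_\ell$ be the quotient of $G$ by it. This group is an extension of $G/N$ by a torsion-free abelian group, so it is PTFA. Each $\lambda_j$ is central in $\Gamma_\ell$, since it commutes there with $G_0$ and with a meridian. Let $J_k(\ell)$ be the kernel of $\pi_1(E_k)\to\Gamma_\ell$, and put
$$w_k(\ell)=r(J_k(0))-r(J_k(\ell)).$$

\begin{proposition}\label{balance}
For every line $\ell\subseteq A$ spanned by a $t$--invariant vector,
$$\sum_{k\,:\ \ell\subseteq A_k}\varepsilon_k\,w_k(\ell)\ +\ \rho(P)\sum_{\substack{v\text{ interior}\\ \Q\lambda_{S_v}=\ell}}\varepsilon_v\ =\ 0.$$
\end{proposition}
\begin{proof}
The coefficient systems associated with the subspaces $0$ and $\ell$ are both defined on the homology circle $W$. So both give $M$ vanishing $\rho$--invariant. Apply Lemma \ref{additivity} to each and subtract. If $\ell\not\subseteq A_k$, then $J_k(\ell)=J_k(0)$ and the $k$th terms cancel. An interior vertex is counted in the first formula but not in the second exactly when $\lambda_{S_v}$ spans $\ell$.
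\end{proof}

We can now prove part (1) of the main theorem.

\begin{proposition}\label{partone}
Suppose that $K$ is not $\rho$--slice, and let $d$ be an integer with $d\,|\rho(P)|>4c_K$. Then the knots $P^{di}(K)$, $i\geq1$, are linearly independent in $\Ctop$, and the knots $P^i(K)$, $i\geq0$, are pairwise distinct.
\end{proposition}
\begin{proof}
A nontrivial relation has summands $\varepsilon_jP^{di_j}(K)$, for $1\leq j\leq n$, where $i_j\geq1$ and $\varepsilon_ji_j+\varepsilon_ki_k\neq0$ for all $j$ and $k$. Choose a coefficient system as in Lemma \ref{splitoff}, and take $m$ large enough for it. By Lemma \ref{longitudes}(a), $\lambda_1$ spans a line $\ell\subseteq A_1$.

We claim that $\ell\subseteq A_k$ for at most one $k\neq1$. For such a $k$ and any $y\in\Lambda$, Lemma \ref{longitudes}(b) says that $y_1$ is orthogonal to
$$\{x\in\Lambda: x_k=0\}=(\Lambda+H_k)^\perp.$$
So $y_1+u\in\Lambda$ for some $u\in H_k$. If $k'$ were a second such index, then for any $x\in\Lambda$ we would likewise have $x_1+u'\in\Lambda$ for some $u'\in H_{k'}$. Pairing these two elements of $\Lambda$ gives $b_1(x,y)=0$. This contradicts the choice of coefficient system, and proves the claim.

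If $\lambda_k$ spans $\ell$, then $\ell\subseteq A_k$. So the second term in Proposition \ref{balance} is either $d\rho(P)\varepsilon_1i_1$ or $d\rho(P)(\varepsilon_1i_1+\varepsilon_ki_k)$, and has absolute value at least $d\,|\rho(P)|$. The first term has at most two summands, each of absolute value at most $2c_K$. This is a contradiction.

If $P^i(K)=P^j(K)$ in $\Ctop$ for some $i\neq j$, then the iterates of $K$ represent only finitely many classes. This is impossible by what we have just shown.
\end{proof}

To prove parts (2) and (3), we must control the terms $w_k(\ell)$ exactly. From now on, $K$ has infinite algebraic order, $m=2$, and $\Lambda$ is defined with $\Gamma=\Z$ and $\K=\Q$. The $\lambda_j$ lie in $[G_0,G_0]$. Hence $H_1(\widetilde V;\Q)=H_1(\widetilde W;\Q)$, and the subgroups $N$ and $\ker(N\to A)$ are the second and third terms $\gamma_2^\Q G_0$ and $\gamma_3^\Q G_0$ of the rational lower central series of $G_0$.

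\begin{lemma}\label{normalize}
The manifold $W$ can be chosen so that neither the subgroup $J_k(0)\subseteq\pi$ nor the dimension of $\Lambda_k$ depends on $k$.
\end{lemma}
\begin{proof}
Consider all 4--manifolds $Z$ with a copy of $\pm E_K$ in $\partial Z$ and $H_*(Z,E_K;\Z)=0$. To each we associate the two kernels
$$I(Z)=\ker\big(H_1(\widetilde E_K;\Q)\to H_1(\widetilde Z;\Q)\big),\qquad J(Z)=\ker\big(\pi\to\pi_1(Z)/\gamma_3^\Q\pi_1(\widetilde Z)\big).$$
The group $[\pi,\pi]/J(Z)$ is torsion-free and nilpotent, and it has finite Hirsch length because $H_1(\widetilde E_K;\Q)$ is finite dimensional. Choose $Z$ to minimize the sum of this Hirsch length and the codimension of $I(Z)$.

Suppose that $Z'$ is another such manifold and contains $Z$, with the same copy of $E_K$. By naturality $I(Z')\supseteq I(Z)$ and $J(Z')\supseteq J(Z)$. A proper quotient of a torsion-free nilpotent group of finite Hirsch length has smaller Hirsch length, so both inclusions are equalities.

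Let $D$ be the double of $Z$ along the closure of $\partial Z-E_K$. Then $\partial D=E_K\cup-E_K$, and by duality and excision the inclusion of either half is a homology equivalence. Glue a copy of $D$ to $W$ along each $E_k$. The result is again a homology circle with boundary $M$. Each new copy of $E_k$ carries its homology and is the distinguished copy of $\pm E_K$ in a copy of $\pm Z$. So for every $k$ the two kernels are $I(Z)$ and $J(Z)$. The second is $J_k(0)$, and $\Lambda_k$ is the annihilator of the first.
\end{proof}

Choose $W$ in this way. The subgroup $J_k(\Q\lambda_k)$ consists of the elements of $\pi$ which have a positive power in $\langle\lambda\rangle J_k(0)$, so it is also independent of $k$. Therefore
$$w=w_k(\Q\lambda_k)$$
is a real number which does not depend on $k$. Call a nonempty set of leaves \textit{pure} if all its members have the same sign. Each $S_v$ is pure.

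\begin{lemma}\label{blocks}
There is a partition of the leaves into \textup{blocks}, each with equally many leaves of the two signs, such that $\lambda_c=0$ if and only if $c$ is constant on every block. Consequently $\lambda_S\neq0$ for every pure set $S$. If $S\neq S'$ are pure and $\Q\lambda_S=\Q\lambda_{S'}$, then $S$ and $S'$ have opposite signs and $S\cup S'$ is a union of blocks.
\end{lemma}
\begin{proof}
By Lemma \ref{longitudes}, $\lambda_c=0$ if and only if $b_c$ vanishes on $\Lambda$. Since $\Lambda=\Lambda^\perp$, this holds if and only if the map $(x_j)\mapsto(c_jx_j)$ preserves $\Lambda$. These vectors $c$ thus form a unital subalgebra of $\Q^n$. Any such subalgebra consists of the vectors which are constant on the blocks of some partition. The subspace $\Lambda$ is the direct sum of its projections to the blocks, and each of these is a $t$--invariant Lagrangian. So the sum of the knots $\varepsilon_jK$ over a block is algebraically slice. As $K$ has infinite algebraic order, the signs in a block add up to zero.

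The indicator function $1_S$ of a pure set is therefore not constant on blocks, so $\lambda_S\neq0$. Suppose that $\lambda_S=q\lambda_{S'}$, so that $1_S-q1_{S'}$ is constant on blocks. If $S$ and $S'$ have the same sign, this function vanishes somewhere in every block. Then it is zero, and $S=S'$. If they have opposite signs, its support $S\cup S'$ is a union of blocks.
\end{proof}

\begin{lemma}\label{support}
Let $S$ be a pure set, and suppose either that $|S|=1$ or that $\Delta_K$ is irreducible. If $\lambda_S\in A_k$, then $\Q\lambda_S=\Q\lambda_k$.
\end{lemma}
\begin{proof}
We may assume that $S\neq\{k\}$. Let $\overline H_j=\Lambda_j/\Lambda_j^\perp$, with its induced nonsingular form. By Lemma \ref{normalize} these spaces all have the same dimension. By (\ref{perp}), the image $\overline\Lambda$ of $\Lambda$ in $\bigoplus\overline H_j$ is a $t$--invariant Lagrangian which projects onto each $\overline H_j$ and meets each $\overline H_j$ in zero. Write $y_S$ for the projection of a vector $y$ to the summands indexed by $S$.

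As in the proof of Proposition \ref{partone}, Lemma \ref{longitudes}(b) shows that for each $y\in\overline\Lambda$ there is a $u(y)\in\overline H_k$ with $y_S+u(y)\in\overline\Lambda$. It is unique, since $\overline\Lambda\cap\overline H_k=0$. If $y_k=0$, the same lemma shows that $y_S$ is orthogonal to $\overline\Lambda$, so $y_S\in\overline\Lambda$ and $u(y)=0$. Thus $u(y)$ depends only on $y_k$, linearly and $t$--equivariantly. It follows that there is a $t$--equivariant endomorphism $e$ of $\overline H_k$ such that
$$\Phi(y)=y_{S-\{k\}}+e(y_k)$$
preserves $\overline\Lambda$. The map $\Phi^2-\Phi$ takes values in $\overline H_k$, so it vanishes on $\overline\Lambda$. Hence $e^2=e$.

If $\Delta_K$ is irreducible, then $\overline H_k$ is a simple $\Q[t^{\pm1}]$--module, so $e$ is $0$ or $1$. If $S=\{j\}$, then $\Phi(\overline\Lambda)\subseteq\overline\Lambda\cap(\overline H_j\oplus e\overline H_k)$ projects onto $\overline H_j$, and projects injectively to $e\overline H_k$. Comparing dimensions gives $e=1$. In both cases $\Phi$ acts on each summand by a scalar. It preserves $\overline\Lambda$, so the corresponding form $b_c$ vanishes on $\Lambda$, and Lemma \ref{longitudes} gives $\lambda_{S-\{k\}}+e\lambda_k=0$. So the nonzero vector $\lambda_S$ is a multiple of $\lambda_k$.
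\end{proof}

\begin{proposition}\label{forests}
Let $K$ have infinite algebraic order. Suppose either that every tree in $\mathcal F^+$ and $\mathcal F^-$ has only one leaf, or that $\Delta_K$ is irreducible. Then $\mathcal F^+$ and $\mathcal F^-$ are isomorphic rooted forests.
\end{proposition}
\begin{proof}
Let $\mathcal S^\pm$ be the collection of sets $S_v$, for $v$ a vertex of $\mathcal F^\pm$. For $S\in\mathcal S^\pm$, let $a(S)$ be the number of interior vertices $v$ with $S_v=S$. The vertices with a given set of leaves form a path, so $\mathcal F^\pm$ is determined up to isomorphism by $\mathcal S^\pm$ and the function $a$. Define the \textit{weight} of $S$ to be
$$\operatorname{wt}(S)=\begin{cases}a(S)\rho(P)+w&\text{if }|S|=1,\\ a(S)\rho(P)&\text{if }|S|>1.\end{cases}$$
If $|S|>1$ then $a(S)\geq1$. So the only sets of weight zero are singletons with $a(S)=-w/\rho(P)$.

Let $S\in\mathcal S^+\cup\mathcal S^-$ and $\ell=\Q\lambda_S$. By Lemma \ref{support}, $\ell\subseteq A_k$ if and only if $\ell=\Q\lambda_k$, and in that case $w_k(\ell)=w$. Proposition \ref{balance} therefore reads
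$$\sum_{S'\in\mathcal S^+,\ \Q\lambda_{S'}=\ell}\operatorname{wt}(S')\ =\sum_{S'\in\mathcal S^-,\ \Q\lambda_{S'}=\ell}\operatorname{wt}(S').$$
By Lemma \ref{blocks}, each side has at most one term. Hence every $S$ of nonzero weight has a partner $S^*$ in the other collection, of the same weight, such that $S\cup S^*$ is a union of blocks.

Choose a bijection $\beta$ from the positive leaves to the negative leaves which preserves each block. If $S\in\mathcal S^+$ has nonzero weight, then $\beta(S)=S^*$. In particular $|S|=|S^*|$, and so $a(S)=a(S^*)$. The same holds for $\beta^{-1}$ and $\mathcal S^-$. Thus $\beta$ matches the sets of nonzero weight in the two collections. It must then match the remaining singletons, and these all have the same value of $a$. So $\beta$ induces an isomorphism $\mathcal F^+\cong\mathcal F^-$.
\end{proof}

Proposition \ref{forests} says that every relation among the knots in part (2) or part (3) is trivial. With Propositions \ref{mazur} and \ref{partone}, this completes the proof of the main theorem.

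\section{Applications}\label{applications}

In this section $P$ is a pattern as in the main theorem. The trefoil $T$ has nonzero signature and irreducible Alexander polynomial, so part (3) applies to it.

\begin{cor_1}
For $k\geq 0$ let $P_k(J)=P(J\,\#\,kT)$. The $P_k$ are injective functions on $\Ctop$ which freely generate a monoid under composition. The images of $T$ under the elements of this monoid are linearly independent.
\end{cor_1}
\begin{proof}
Each $P_k$ is a translation followed by $P$, so it is injective by Theorem 1. We have $P_k(T[\tau])=T[\tau']$, where $\tau'$ has a new root to which $\tau$ and $k$ new leaves are attached. The tree $\tau'$ determines $k$, since its root has $k+1$ children. It also determines $\tau$, as the largest of the trees left by deleting the root. By induction on length, distinct words in the $P_k$ send $T$ to knots indexed by non-isomorphic trees. These knots are linearly independent by part (3) of the main theorem. In particular, distinct words give distinct functions.
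\end{proof}

\begin{cor_2}
The knots $P(kT)$, $k\geq 1$, are linearly independent in $\Ctop$. Hence $P$ is rank-expanding, and is not a homomorphism, on both $\Csm$ and $\Ctop$.
\end{cor_2}
\begin{proof}
The knot $P(kT)$ is $T[\tau]$ for the tree consisting of a root joined to $k$ leaves. Apply part (3) of the main theorem, and note that independence in $\Ctop$ implies independence in $\Csm$.
\end{proof}

\begin{cor_3}
Let $K$ be a twist knot other than the unknot and the stevedore knot, both of which are slice. Then the knots $P^i(K)$ are pairwise distinct in $\Ctop$ and span a subgroup of infinite rank.
\end{cor_3}
\begin{proof}
By part (1) of the main theorem, it suffices to show that $K$ is not $\rho$--slice. The argument is that of \cite[Section 5]{COT04}. Suppose that $X$ is as in Definition \ref{rhoslice}. Then $K$ is algebraically slice, so it has $q(q+1)$ twists for some $q\geq2$. Its standard genus one Seifert surface carries two homologically essential simple closed curves of self-linking zero, and each is a $(q,q+1)$ torus knot up to mirror image. Their lifts span the only two one-dimensional submodules of $H_1(\widetilde M_K;\Q)$.

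By (ii), the kernel $L$ of $H_1(\widetilde M_K;\Q)\to H_1(\widetilde X;\Q)$ is one of these submodules. The coefficient system $\pi_1(X)\to H_1(\widetilde X;\Q)\rtimes\Z$, restricted to $M_K$, has the same kernel as the natural map to $(H_1(\widetilde M_K;\Q)/L)\rtimes\Z$. For a genus one knot, the $\rho$--invariant of this map equals $\rho_0$ of the curve spanning $L$ \cite[Section 5]{COT04}, \cite[Section 5]{CHL10}. This number is nonzero for a nontrivial torus knot, which contradicts (i).
\end{proof}

\end{document}
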